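\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\s}{{\underline s}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Landing of Rays for Cosine Maps]{A Direct Proof of the Landing
Theorem for Cosine Maps and of the Dimension Paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let both critical values of $z\mapsto ae^z+be^{-z}$ be strictly
preperiodic. Schleicher showed that all dynamic rays of such a map land in
$\C$, and that the landing points fill the complement of the union $R$ of
the rays, although $R$ has Hausdorff dimension $1$.

We give a short proof from textbook facts. It rests on one estimate: the
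part of a ray below an explicit potential $\tau_n$ has diameter
exponentially small in $n$, uniformly over all rays. No dynamical
partition, classification of escaping points, or auxiliary hyperbolic map
is needed. We also obtain a uniform bound for the number of rays that land
together.
\end{abstract}

\maketitle

\section{Introduction}

For a polynomial with strictly preperiodic critical points, Douady and
Hubbard found a quick way to see that all dynamic rays land and that their
landing points fill the Julia set (see \cite[\S19]{Milnor}). One cuts the
rays along an equipotential and its iterated preimages. The outermost
bounded pieces have uniformly bounded size, because the circle of angles is
compact. The later pieces shrink geometrically, because the polynomial
expands an orbifold metric. A second use of compactness shows that no point
of the Julia set is missed.

A transcendental entire function has neither equipotentials nor a compact
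space of angles. For the cosine maps $E(z)=ae^z+be^{-z}$, Rottenfu{\ss}er
and Schleicher \cite{RS} nevertheless constructed dynamic rays: disjoint
curves of escaping points, tending to $\infty$ and labeled by sequences of
symbols. Let $R$ be their union. Our subject is the following theorem of
Schleicher \cite{S}.
\begin{quote}\em
If both critical values of $E$ are strictly preperiodic, then every dynamic
ray lands at a point of $\C\sm R$. Each point of $R$ lies on exactly one
ray, and each point of $\C\sm R$ is the landing point of at least one and
at most finitely many rays. The set $R$ has Hausdorff dimension $1$.
\end{quote}

The proof in \cite{S} first finds preperiodic rays landing at the critical
values and uses them to partition the plane. It then compares orbits with a
common itinerary, separately for bounded, escaping and oscillating orbits.
It takes from \cite{RS} the classification of escaping points, the landing
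of rays with positive minimal potential, and the dimension of $R$. A second
proof is due to Mihaljevi\'c-Brandt \cite{MB}, who extended a method of
Rempe \cite{Rigidity} by means of orbifold metrics and included a shortened
version for cosine maps. She constructs a semiconjugacy from the Julia set
of an auxiliary hyperbolic map, shows that it is surjective and a
homeomorphism between the escaping sets, and thereby transfers the
separately established ray structure of the auxiliary map. The
generalizations in \cite{ARS,PS} also proceed by semiconjugacy.

In this paper we restore the polynomial argument. In place of
equipotentials we use explicit potentials $\tau_0\ge\tau_1\ge\dots$ which
depend on the ray. A single estimate for the logarithm shows that the piece
of any ray between $\tau_1$ and $\tau_0$ has bounded size. A geometric
series then makes all rays land (Theorem~\ref{ThmLand}), and its uniformity
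shows that a limit of points on rays belongs to the closure of a single ray
(Theorem~\ref{ThmEvery}). Neither proof distinguishes between types of
orbits. These two theorems and Lemma~\ref{LemMetric} replace the main
argument of \cite{S}.

The rest of the paper makes the proof self-contained. It includes the
construction of the rays, the computation of their dimension, and the
finiteness assertion, which appears in the abstract of the 2004 version of
\cite{S} but is not proved there. The only results we quote are standard
facts on hyperbolic orbifolds.

The paradox that curves of total dimension $1$ can have a set of endpoints
of dimension $2$ was discovered by Karpi\'nska \cite{K} for certain
exponential maps. It was extended to all exponential maps in \cite{SZ} and
to all cosine maps in \cite{RS}. Bergweiler and Eremenko \cite{BE} found an
analog of Schleicher's version in higher dimensions.

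\medskip\noindent
{\sc Sources of the ideas.}
The construction in Section~\ref{SecBackground} condenses that of
\cite{SZ,RS}, where a threshold like $\tau_0$ marks the start of a ray
tail. A similar quantity locates endpoints up to bounded error in Rempe's
model for exponential maps \cite{Model}, and Bara\'nski \cite{B} reaches
endpoints of hyperbolic maps through chains of shrinking arcs. The use of
an orbifold metric for this problem is due to \cite{MB}; we truncate the
metric, which removes the need to know its rate of decay at $\infty$.
Limits of addresses are used to find a ray landing at a given point in
\cite{S} and \cite{BL}. The count in Theorem~\ref{ThmFinite} is a geometric
relative of the bound by the nucleus of a contracting group \cite{N}. The
dimension estimate exploits Karpi\'nska's observation that orbits on rays
have much smaller imaginary parts than real parts.

\section{Notation and Background}
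\label{SecBackground}

Let $E(z)=ae^z+be^{-z}$ with $ab\ne0$. This is the composition of $\exp$
with the proper map $\zeta\mapsto a\zeta+b/\zeta$ from $\C^*$ to $\C$, so
it is a branched covering of $\C$ with simple critical points. It satisfies
$(E')^2=E^2-4ab$. We assume throughout that the critical values
$\pm2\sqrt{ab}$ are strictly preperiodic. The union $P$ of their orbits is
then finite and has at least three points. Each iterate $E^n$ is a branched
covering which is unbranched over $\C\sm P$. All constants below depend
only on $E$.

Let $F(t):=e^t-1$ for $t\ge0$. Then $F^{-n}(t)\to0$ as $n\to\infty$, and
\begin{equation}\label{EqF}
F^n(t)-F^n(t')\ge F^n(t-t')\longrightarrow\infty
\qquad\text{for } 0\le t'<t .
\end{equation}
A {\em symbol} is an element of one of two disjoint copies $\Z_L,\Z_R$ of
$\Z$; in formulas it stands for the underlying integer. In an expression
$\pm x+2\pi ij$, the sign is $+$ if $j\in\Z_R$ and $-$ if $j\in\Z_L$. An
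{\em address} is a sequence $\s=s_1s_2\dots$ of symbols, and $\sigma$ is
the shift. Set
\[
t_\s:=\limsup_{k\to\infty}F^{-k}(|s_{k+1}|),
\qquad \Sym:=\{\s\colon t_\s<\infty\}.
\]
By \eqref{EqF}, $t_\s$ is unchanged if the entries of $\s$ are changed by
bounded amounts, and it equals the minimal potential
$\inf\{t>0\colon |s_{k+1}|/F^k(t)\to0\}$ of \cite{RS}. Thus $\Sym$ is the
set of exponentially bounded addresses.

\medskip\noindent
{\sc Inverse branches.}
Fix $M\ge4$ with $M\ge2|p|$ for all $p\in P$, and let
$H:=\{w\colon|\Re w|>M\}$, a union of two half planes. We have $E(z)=w$
exactly when $ae^z$ and $be^{-z}$ are the two roots of $X^2-wX+ab$. For
$w\in H$ these roots are distinct, and one of them is
$h(w):=\frac w2\bigl(1+\sqrt{1-4ab/w^2}\bigr)$, with $|h(w)/w-1|\le1/8$.
So the branches of $E^{-1}$ on the half planes of $H$ are
\[
L_j(w):=\begin{cases}
\phantom{-}\log(h(w)/a)+2\pi ij&(j\in\Z_R),\\
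-\log(h(w)/b)+2\pi ij&(j\in\Z_L),
\end{cases}
\]
and they have disjoint images. Any fixed choice of logarithms on each half
plane will do; we take the one that gives the labels of \cite{RS}. There is
a constant $K\ge3$ such that for all $j$ and all $w\in H$,
\begin{equation}\label{EqL}
\bigl|L_j(w)-(\pm\log|w|+2\pi ij)\bigr|\le K-3,
\qquad |L_j'(w)|\le 2/|w| .
\end{equation}

The composition $L_{s_1}\circ\dots\circ L_{s_n}$ is defined where $|\Re w|$
is large. Since the half planes of $H$ are simply connected and avoid $P$,
it continues to a branch $L_{s_1\dots s_n}$ of $E^{-n}$ on $H$ (the
identity if $n=0$). Two such branches whose images meet agree on a half
plane, so
\begin{equation}\label{EqDisjoint}
L_{s_1\dots s_n}(H)\cap L_{s'_1\dots s'_n}(H)=\emptyset
\qquad\text{if } s_1\dots s_n\ne s'_1\dots s'_n .
\end{equation}

Let $D_\s(t)$ be the closed disk of radius $K$ around $\pm t+2\pi is_1$,
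and set $T:=F(M+2K)$. Then $D_\s(t)\subset H$ for $t\ge F^{-1}(T)$.

\begin{lemma}[One Pull-Back Step]\label{LemStep}
Let $t\ge F^{-1}(T)$ and $t':=\max\{t,F^{-1}(|s_2|)\}$. Then $L_{s_1}$ maps
the disk $D_{\sigma\s}(F(t))$ into $D_\s(t')$, with derivative at most
$4e^{-t}\le1/2$ in absolute value.
\end{lemma}

\begin{proof}
We have $F(t')=\max\{F(t),|s_2|\}\ge2K+1$, and the center of
$D_{\sigma\s}(F(t))$ has modulus between $F(t')$ and $7F(t')$. Hence
$e^{t'}/2\le|w|\le8e^{t'}$ on this disk. Now apply \eqref{EqL}.
\end{proof}

\noindent
{\sc The rays.}
For $\s\in\Sym$ and $n\ge0$, our substitute for the $n$-th equipotential is
\begin{equation}\label{EqTau}
\tau_n=\tau_n(\s):=\sup\Bigl(\{F^{-n}(T)\}\cup
\{F^{-k}(|s_{k+1}|)\colon k>n\}\Bigr).
\end{equation}
These numbers are positive and decrease (weakly) to $t_\s$, and
\[
F^n(\tau_{n+m}(\s))=\tau_m(\sigma^n\s),\qquad
\tau_0=\max\{T,\,F^{-1}(|s_2|),\,\tau_1\}.
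\]

\begin{theorem}[Construction of the Rays]\label{ThmRays}
There are curves $g_\s\colon\bigcup_n[\tau_n,\infty)\to\C$, for
$\s\in\Sym$, with the following properties.
\begin{enumerate}
\item[(a)] $E\circ g_\s=g_{\sigma\s}\circ F$.
\item[(b)] $g_\s(t)\in D_\s(t)$ for $t\ge\tau_0$.
\item[(c)] $g_\s(t)=L_{s_1\dots s_n}\bigl(g_{\sigma^n\s}(F^n(t))\bigr)$
whenever $g_{\sigma^n\s}([F^n(t),\infty))\subset H$, in particular for
$t\ge\tau_n$.
\item[(d)] The {\em dynamic rays} $g_\s|_{(t_\s,\infty)}$ are injective and
pairwise disjoint, they consist of escaping points, and their union $R$
satisfies $E^{-1}(R)=R$.
\end{enumerate}
\end{theorem}

The proof defines the curves by the same limit and the same pull-back as
\cite{RS}, so these are the rays of \cite{RS,S}.

\begin{proof}
Let $t\ge\tau_0$. By Lemma~\ref{LemStep}, for every $k\ge0$ the map
$L_{s_{k+1}}$ sends $D_{\sigma^{k+1}\s}(F^{k+1}(t))$ into
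$D_{\sigma^k\s}(F^k(t))$ and contracts it by the factor $1/2$. Hence the
curves
\begin{equation}\label{EqApprox}
g_{\s,n}(t):=L_{s_1}\circ\dots\circ L_{s_n}\bigl(\pm F^n(t)+2\pi is_{n+1}\bigr)
\end{equation}
converge uniformly on $[\tau_0,\infty)$. The limit $g_\s$ satisfies (b) and
$g_\s=L_{s_1}\circ g_{\sigma\s}\circ F$, so the formula in (c) holds for
large $t$. We use this formula to define $g_\s$ on $[\tau_n,\infty)$. Two
lifts of a curve in $\C\sm P$ under an iterate of $E$ coincide if they
agree for large $t$. Therefore the definitions for different $n$ are
compatible, and (a) and (c) hold.

By (a) and (b), $E^n(g_\s(t))\in D_{\sigma^n\s}(F^n(t))$ for large $n$, so
the rays escape and avoid $P$. If $g_\s(t)=g_{\s'}(t')$, then $\s=\s'$ by
(c) and \eqref{EqDisjoint}, and $t=t'$ by \eqref{EqF}. Clearly
$E(R)\subset R$. Finally, let $E(z)=g_\s(t)$ with $t>t_\s$, and lift
$g_\s|_{[t,\infty)}$ starting at $z$. For large parameters the lift equals
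$L_j\circ g_\s=g_{j\s}\circ F^{-1}$ for some symbol $j$. Hence
$z=g_{j\s}(F^{-1}(t))\in R$.
\end{proof}

\noindent
{\sc Orbifold metrics.}
We need uniformization and the Schwarz--Pick lemma for orbifolds; see
\cite[\S19 and Appendix~E]{Milnor} or \cite[Appendix~A]{McM}. Call
$\nu\colon\C\to\{1,2,\dots\}$ a {\em weight} if $\{\nu>1\}$ is closed and
discrete and has at least three points. For a density $\rho$, write
$f^*\rho:=(\rho\circ f)\,|f'|$.
\begin{enumerate}
\item[(O1)] For every weight $\nu$, the plane is a quotient of $\disk$ by a
Fuchsian group, with local degree $\nu(p)$ over each point $p$. The
hyperbolic metric descends to a metric with continuous density
$\rho_\nu\colon\C\to(0,\infty]$, comparable to $|z-p|^{1/\nu(p)-1}$ near
each $p$.
\item[(O2)] If $\nu,\nu'$ are weights and $f\colon\C\to\C$ is a holomorphic
branched covering with $\nu(f(z))=\nu'(z)\deg_zf$ for all $z$, then
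$f^*\rho_\nu=\rho_{\nu'}$.
\item[(O3)] If a weight $\nu'\ne\nu$ is everywhere divisible by $\nu$, then
$\rho_\nu/\rho_{\nu'}$ extends to a continuous function $\C\to[0,1)$. If
$\nu=1$ on the disk of radius $r$ around $z$, then $\rho_\nu(z)\le2/r$.
\end{enumerate}

\section{Landing of the Rays}
\label{SecLanding}

No orbit visits a critical value twice, so no orbit meets more than two
critical points. Hence
\[
\nu(w):=\max\{\deg_zE^n\colon n\ge0,\ E^n(z)=w\}\in\{1,2,4\}
\]
is a weight with $\{\nu>1\}=P$. The product $\nu(z)\deg_zE^n$ is a power of
$2$ not exceeding $\nu(E^n(z))$, so $\nu_n(z):=\nu(E^n(z))/\deg_zE^n$ is a
weight divisible by $\nu$. Put $\rho:=\rho_\nu$ and
$\rho_n:=\rho_{\nu_n}$; by (O2), $\rho_n=(E^n)^*\rho$.

\begin{lemma}[An Expanded Metric]\label{LemMetric}
There are $\eps>0$ and $\lambda>1$ such that $\mu:=\max\{\rho/\eps,1\}$
satisfies $E^*\mu\ge\lambda\mu$ on $\C\sm E^{-1}(P)$.
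\end{lemma}

\begin{proof}
The density $\rho_1$ is $2\pi i$-periodic, and $\{|E'|\le2\}$ is compact
modulo $2\pi i$. Choose $\eps$ with $\rho_1\ge2\eps$ on this set. Then
\[
E^*\mu=\max\{\rho_1/\eps,\,|E'|\}\ge2
\]
everywhere, which gives the claim where $\mu=1$. All other points lie in
$\{\rho\ge\eps\}$, which is compact because $\rho(z)\to0$ as $z\to\infty$
by (O3). Since $\nu_1$ is periodic and $\nu$ is not, (O3) gives a
$\lambda\in(1,2]$ with $\rho_1\ge\lambda\rho$ on this compact set. There,
$E^*\mu\ge\rho_1/\eps\ge\lambda\mu$.
\end{proof}

The number $A:=\sup_H\mu$ is finite, and the lemma yields
\begin{equation}\label{EqContract}
|L_{s_1\dots s_n}'|\le L_{s_1\dots s_n}^*\mu\le A\lambda^{-n}
\qquad\text{on } H .
\end{equation}
Thus $L_{s_1\dots s_n}$ is $A\lambda^{-n}$-Lipschitz on each half plane of
$H$.

\begin{theorem}[All Rays Land, Uniformly]\label{ThmLand}
For every $\s\in\Sym$ the limit $g_\s(t_\s):=\lim_{t\searrow t_\s}g_\s(t)$
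exists in $\C$. There is a constant $C$ such that
\begin{equation}\label{EqShort}
\diam g_\s([t_\s,\tau_n])\le C\lambda^{-n}
\qquad\text{for all $\s\in\Sym$ and $n\ge0$.}
\end{equation}
\end{theorem}

\begin{proof}
Let $\tau_1\le t\le\tau_0$ and $t':=\max\{t,F^{-1}(|s_2|)\}$. By
Theorem~\ref{ThmRays} and Lemma~\ref{LemStep},
\[
g_\s(t)=L_{s_1}\bigl(g_{\sigma\s}(F(t))\bigr)\in D_\s(t')\subset H .
\]
From $\tau_0=\max\{T,F^{-1}(|s_2|),\tau_1\}$ we get
$t'\le\tau_0\le\max\{T,t'\}$, so $t'\in[\tau_0-T,\tau_0]$. Therefore, for
every address, the arc $g_\s([\tau_1,\tau_0])$ lies in one half plane of
$H$ and has diameter at most $T+2K$.

By Theorem~\ref{ThmRays}(c), $g_\s([\tau_{n+1},\tau_n])$ is the image under
$L_{s_1\dots s_n}$ of this arc for the address $\sigma^n\s$. By
\eqref{EqContract}, its diameter is at most $A(T+2K)\lambda^{-n}$. Since
$\tau_n\searrow t_\s$, summation proves both claims, with
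$C:=A(T+2K)/(1-\lambda^{-1})$.
\end{proof}

By continuity, Theorem~\ref{ThmRays}(a) also holds at $t=t_\s$. Applying
Theorem~\ref{ThmRays}(b) and the case $n=0$ of \eqref{EqShort} to the
shifts of $\s$, we can locate whole orbits: for all $t\ge t_\s$ and
$n\ge0$,
\begin{equation}\label{EqOrbit}
\Bigl|E^n(g_\s(t))-\bigl(\pm F^n(\max\{t,\tau_n(\s)\})
+2\pi is_{n+1}\bigr)\Bigr|\le C+K .
\end{equation}

\begin{theorem}[Landing Points Fill the Complement of $R$]\label{ThmEvery}
A point of $\C$ is the landing point of a dynamic ray if and only if it is
not in $R$.
\end{theorem}

\begin{proof}
{\em No ray lands in $R$.} Suppose that $g_\s(t_\s)=g_{\s'}(t)$ with
$t>t_{\s'}$, and apply \eqref{EqOrbit} to both sides. The imaginary parts
show that $s_n-s'_n$ is bounded, so $t_\s=t_{\s'}<t$. The real parts show
that $F^n(t)-F^n(\tau_n(\s))$ is bounded. As $\tau_n(\s)\to t_\s$, this
contradicts \eqref{EqF}.

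{\em The set $R$ is dense.} The addresses $j\,0_R0_R\dots$ all have
$\tau_0=T$. By Theorem~\ref{ThmRays}(b), every point of $\C$ is therefore
joined to $R$ by a segment of length at most $T+\pi+K$. Such segments have
uniformly bounded $\mu$-length, because
$\mu(w)=O\bigl(1+\sum_{p\in P}|w-p|^{-3/4}\bigr)$. Given $z$, take such a
segment starting at $E^n(z)$ and lift it under the branched covering $E^n$
to a path starting at $z$. The lift ends in $E^{-n}(R)=R$, and it has
length $O(\lambda^{-n})$ by Lemma~\ref{LemMetric}.

{\em Every $z\in\C$ lies in $g_\s([t_\s,\infty))$ for some $\s$.} Write
$z=\lim_m g_{\s^m}(t_m)$. For each fixed $n$, the points
$E^n(g_{\s^m}(t_m))$ form a bounded sequence. By \eqref{EqOrbit}, so do the
entries $s^m_{n+1}$ and the numbers $\max\{t_m,\tau_n(\s^m)\}$. After
passing to a diagonal subsequence, $\s^m$ converges entrywise to an address
$\s$.

Fix $n$, and let $u$ be a limit point of $u_m:=\max\{t_m,\tau_n(\s^m)\}$.
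Each term in the supremum \eqref{EqTau} for $\s$ also occurs for $\s^m$
when $m$ is large. Hence $\tau_n(\s)\le u$, and in particular $\s\in\Sym$.
Choose $m$ so that $\s^m$ and $\s$ share their first $n+1$ entries,
$|F^n(u_m)-F^n(u)|\le1$, and $|z-g_{\s^m}(t_m)|\le\lambda^{-n}$. By
Theorem~\ref{ThmRays}(b) and (c), $g_{\s^m}(u_m)$ and $g_\s(u)$ are the
images under $L_{s_1\dots s_n}$ of two points in the same half plane of $H$
at distance at most $2K+1$. So \eqref{EqShort} and \eqref{EqContract} give
\begin{align*}
|z-g_\s(u)|&\le\lambda^{-n}+|g_{\s^m}(t_m)-g_{\s^m}(u_m)|
+|g_{\s^m}(u_m)-g_\s(u)|\\
&\le\bigl(1+C+A(2K+1)\bigr)\lambda^{-n}.
\end{align*}
Since $n$ was arbitrary, $z$ is in the closure of $g_\s([t_\s,\infty))$.
This set is closed, because $g_\s(t)\to\infty$ as $t\to\infty$.
\end{proof}

\begin{theorem}[Boundedly Many Rays Land Together]\label{ThmFinite}
The number of rays landing at a point $z$ is bounded by a constant
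depending only on $E$. It is at most $1$ if the orbit of $z$ is unbounded.
\end{theorem}

\begin{proof}
Put $z_n:=E^n(z)$ and let $g_\s$ land at $z$. If $|\Re z_n|>M+C$, then by
\eqref{EqShort} the ray $g_{\sigma^n\s}$ and its landing point $z_n$ lie in
$H$, so $z=L_{s_1\dots s_n}(z_n)$ by Theorem~\ref{ThmRays}(c). By
\eqref{EqDisjoint}, $z$ then determines $s_1\dots s_n$. If this happens for
infinitely many $n$, only one ray lands at $z$.

Otherwise $|z_n|\le(|a|+|b|)e^{M+C}$ for all large $n$. For such $n$, the
disk $D:=D_{\sigma^n\s}(F^n(\tau_n))\subset H$ lies in a fixed compact
subset of $\C\sm P$, by \eqref{EqOrbit}. The map $L_{s_1\dots s_n}$ is
injective and carries the metric $\rho$ to $\rho_n$. So
$B_\s:=L_{s_1\dots s_n}(D)$ has $\rho_n$-area at least $\alpha$ and
$\rho_n$-diameter at most $\beta$, where $\alpha,\beta>0$ depend only on
$E$. It contains $g_\s(\tau_n)$.

For $k\ge n$, the proof of Theorem~\ref{ThmLand} shows that $g_\s(\tau_k)$
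and $g_\s(\tau_{k+1})$ are joined by an arc $L_{s_1\dots s_k}(\gamma)$,
where $\gamma\subset H$ is a segment of length at most $T+2K$. The
$\rho_n$-length of this arc is the $\rho$-length of
$L_{s_{n+1}\dots s_k}(\gamma)$. Since $\rho\le\eps\mu$, this is at most
$\eps A(T+2K)\lambda^{n-k}$ by \eqref{EqContract}. Summing over $k$, we
find that $B_\s$ lies in the closed $\rho_n$-ball of radius
$r:=\eps C+\beta$ around $z$. By (O1), this ball is the image of a
hyperbolic disk of radius $r$ in $\disk$, so its area is at most the area
$V$ of that disk.

Given $N$ different rays landing at $z$, the corresponding sets $B_\s$ are
disjoint for large $n$, by \eqref{EqDisjoint}. Hence $N\le V/\alpha$.
\end{proof}

\section{Dimension and the Paradox}
\label{SecDimension}

To measure $R$, we count the approximating curves \eqref{EqApprox}.

\begin{theorem}[Dimension of the Rays]\label{ThmDim}
The set $R$ has Hausdorff dimension $1$.
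\end{theorem}

\begin{proof}
Since $R$ contains an arc, only the upper bound is needed. For a symbol $j$
and an integer $u\ge T$, let
\[
R_{j,u}:=\{g_\s(t)\colon s_1=j,\ \tau_0(\s)\le u,\ u+1\le t\le u+2\}.
\]
If $t>t_\s$, then $F^n(t)-\tau_0(\sigma^n\s)\to\infty$ by \eqref{EqF}. So
every point of $R$ has an iterate in one of these countably many sets. The
iterates of $E$ are locally bi-Lipschitz outside a countable set, so it
suffices to show that $\dim R_{j,u}\le1$.

Put $x_n:=F^n(u)$ and $y_n:=F^n(u+1)$. Then $y_n-x_n\ge2^n$ and
$y_{n+1}/x_{n+1}\ge e^{y_n-x_n}$, so $nx_n/y_n\to0$. Consider the curves
$g_{\s,n+1}$ on $[u+1,u+2]$, for the addresses occurring in $R_{j,u}$. They
depend only on $s_2,\dots,s_{n+2}$, which have absolute value at most
$F(x_n)$. So there are at most $(4e^{x_n})^{n+1}$ of them.

By Lemma~\ref{LemStep}, the factor $L_{s_{k+1}}$ in \eqref{EqApprox} has
derivative at most $4e^{-F^k(t)}=4/F'(F^k(t))$ on the disk where it is
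applied. The chain rule thus gives
\[
|g_{\s,n+1}'(t)|\le4^{n+1}
\qquad\text{and}\qquad
|g_\s(t)-g_{\s,n+1}(t)|\le4Ke^{-y_n};
\]
the second bound uses the factor with $k=n$ and the fact that the others
contract. Hence $R_{j,u}$ is covered by at most $(16e^{x_n})^{n+1}e^{y_n}$
disks of radius $(4K+1)e^{-y_n}$. This number of disks is
$e^{(1+o(1))y_n}$, so $\dim R_{j,u}\le1$.
\end{proof}

\noindent
{\sc The paradox.}
Theorems~\ref{ThmRays}(d) and \ref{ThmLand}--\ref{ThmDim} together prove
the statement in the introduction. The plane is partitioned into
``stars'', each made of one point and a bounded, positive number of
disjoint rays joining it to $\infty$. The arms of all the stars together
form the one-dimensional set $R$. Their centers form the whole of
$\C\sm R$, which therefore has dimension $2$ and full Lebesgue measure.

\medskip\noindent
{\sc Remark on consequences and scope.}
The map $(\s,t)\mapsto g_\s(t)$ is a boundedly finite-to-one coding of all
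of $\C$ by the pairs with $\s\in\Sym$ and $t\ge t_\s$, and it carries
$(\sigma,F)$ to $E$. The addresses of the rays landing on $P$ form a finite
set which $\sigma$ maps into itself. So each critical value is the landing
point of a preperiodic ray: the first step of \cite{S} becomes a corollary.

Like \cite{S}, we make no claim that landing points depend continuously on
addresses. For topological models of the dynamics, and for larger classes
of maps, see \cite{MB,ARS,PS}.

\end{document}
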